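\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{The Approximability of Spanner Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of finding a $t$-spanner whose degree vector has the smallest $\ell_p$-norm. This is \textsc{Basic $t$-Spanner} when $p=1$ and \textsc{Lowest-Degree $t$-Spanner} when $p=\infty$. On graphs of maximum degree $\Delta$, returning the whole graph is a $\Delta$-approximation. For $p=\infty$ the best known ratio was $\tilde O(\Delta^{(1-1/t)^2})$ and the best known hardness was $\Delta^{\Omega(1/t)}$, so it was unknown whether a larger stretch makes the problem easier or harder. We show that for every $p\in[1,\infty]$ the approximation threshold is $\Delta^{1-\Theta(1/t)}$. The lower bound comes from one gap theorem: it is NP-hard, under randomized reductions, to distinguish graphs which have a $t$-spanner of \emph{maximum} degree $\Delta^{O(1/t)}$ from graphs in which every $t$-spanner has \emph{average} degree $\Delta^{1-O(1/t)}$. For $p=\infty$ the reduction is deterministic. In terms of the number of vertices $n$, we show that every norm other than $\ell_1$ remains $2^{\log^{1-\eps}n}$-hard at logarithmic stretch. We also give a polynomial improvement on the generic guarantee for stretch $2k-1$ and every $p>k/(k-1)$, including an $\tilde O(\sqrt n)$-approximation for \textsc{Lowest-Degree $t$-Spanner} for every constant $t\ge3$.
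\end{abstract}

\section{Introduction}

A subgraph $H$ of a graph $G=(V,E)$ is a \emph{$t$-spanner} of $G$ if $d_H(u,v)\le t\cdot d_G(u,v)$ for all $u,v\in V$, and $t$ is called its \emph{stretch}. In this paper graphs are undirected and unweighted, with $n$ vertices and maximum degree at most $\Delta$. The two classical measures of the cost of a spanner are its number of edges and its maximum degree. Chlamt\'a\v{c}, Dinitz and Robinson~\cite{CDR} placed them on a common scale by considering $\|H\|_p$, the $\ell_p$-norm of the degree vector, and extended the size bound of Alth\"ofer et al.~\cite{ADDJS} to all $p$.

\begin{theorem}[\cite{CDR}]\label{thm:CDR}
For every fixed integer $k\ge1$ and every $p\ge1$, the greedy $(2k-1)$-spanner $H$ of any graph satisfies $\|H\|_p=O(\max\{n,n^{1/p+1/k}\})$.
\end{theorem}

The associated optimization problem, \textsc{$\ell_p$-Norm $t$-Spanner}, asks for the $t$-spanner of a given graph with the smallest $\ell_p$-norm. Dividing a universal upper bound such as Theorem~\ref{thm:CDR} by a universal lower bound gives what \cite{CDR} call a \emph{generic} approximation guarantee. The simplest example is that $G$ itself is a $\Delta$-approximation for every $p$ and $t$. They asked how much better one can do by optimizing.

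The answer has been unclear even for the classical norms. For $p=1$, the generic ratio $O(n^{1/k})$ has been improved for stretch $3$ and $4$~\cite{BBMRY,DZ}, and the known hardness is $2^{(\log^{1-\eps}n)/t}$~\cite{DKR}. Both bounds decrease with the stretch. For $p=\infty$, Chlamt\'a\v{c} and Dinitz~\cite{CD} gave an $\tilde O(\Delta^{(1-1/t)^2})$-approximation and proved $\Delta^{\Omega(1/t)}$-hardness ($\Delta^{\Omega(1)}$ for directed graphs). Here the two exponents tend to opposite ends of $[0,1]$ as $t$ grows. The undirected hardness results assume $\mathrm{NP}\not\subseteq\mathrm{BPTIME}(2^{\mathrm{polylog}\,n})$. Work on the intermediate norms has concentrated on $p=2$ and $t=3$~\cite{CDR,CDR2}.

So a basic question remains: does a large stretch make it easier to find a nearly optimal spanner, or harder?

\subsection{Our Results and Techniques}

We determine the approximability in terms of $\Delta$ for all norms at once, up to the constant in the $1/t$ term of the exponent. We then give hardness results and algorithms in terms of $n$.

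\subsubsection{The Threshold in Terms of $\Delta$}

Our main result is the following gap theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every integer $t\ge C$ and every sufficiently large $\Delta$. Given a connected graph $G$ of maximum degree at most $\Delta$, it is NP-hard under randomized reductions to distinguish between:
\begin{itemize}
\item \textsc{Yes}: $G$ has a $t$-spanner of maximum degree at most $\Delta^{C/t}$.
\item \textsc{No}: every $t$-spanner of $G$ has average degree at least $\Delta^{1-C/t}$.
\end{itemize}
The reduction never errs on \textsc{Yes} instances. If ``average'' is replaced by ``maximum'', the problem is NP-hard under deterministic reductions.
\end{theorem}

Both cases are close to extremal, since a vertex of degree $\Delta$ forces every $t$-spanner to have maximum degree $\Omega(\Delta^{1/t})$. As $n^{-1/p}\|H\|_p$ lies between the average and the maximum degree of $H$, the theorem applies to every norm.

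\begin{corollary}\label{cor:main}
For every $p\in[1,\infty]$, every $t\ge C$ and all large $\Delta$, \textsc{$\ell_p$-Norm $t$-Spanner} has no polynomial-time approximation with ratio better than $\Delta^{1-2C/t}$, unless $\mathrm{NP}=\mathrm{ZPP}$. For $p=\infty$ this holds unless $\mathrm{P}=\mathrm{NP}$.
\end{corollary}

Thus for large stretch no efficient algorithm does much better than returning the input, even when the objective is the number of edges. A simple rounding algorithm shows that the loss of order $1/t$ in the exponent is necessary.

\begin{theorem}\label{thm:delta}
For every fixed $t$ and $p\in[1,\infty]$, \textsc{$\ell_p$-Norm $t$-Spanner} has a randomized $O(\Delta^{1-1/(t+1)}(\log\Delta)^{1/(t+1)})$-approximation.
\end{theorem}

Earlier reductions~\cite{Kor,EP,DKR,CD} start from Label Cover and let a vertex choose a label by buying an edge. The degree is then at least the number of labels, while the gap is only a small power of that number. We separate the two quantities. In our instances all labels are available for free, and their number is a large power of $\Delta$. However, a path carrying a label must cross a \emph{filter} with $\Theta(t)$ layers. Any one label can be carried through the filter by a subgraph of degree $\Delta^{O(1/t)}$. In contrast, a subgraph which keeps only a $\Delta^{-O(1/t)}$ fraction of the edges loses a factor in every layer, and lets few labels through for a typical demand. An expansion argument shows that this remains true if the subgraph concentrates its edges on a few vertices, which is what allows us to bound the average degree.

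A second difficulty is to turn demands into edges of the graph without creating shortcuts, and without adding so many vertices that the average degree becomes small. We do this by joining many copies of the instance through shared routing networks, arranged along a graph of large girth.

\subsubsection{Only $\ell_1$ Becomes Easy at Logarithmic Stretch}

For $p=1$ and $t=\log n$, Theorem~\ref{thm:CDR} gives a constant approximation. Our construction shows that this fails for every other $p$.

\begin{theorem}\label{thm:growing}
Fix $p\in(1,\infty]$ and $\eps\in(0,1)$. There is a constant $t_0$ such that for every efficiently computable stretch $t=t(n)$ with $t_0\le t\le 2^{\log^{1-\eps}n}$, \textsc{$\ell_p$-Norm $t$-Spanner} has no polynomial-time $2^{\log^{1-\eps}n}$-approximation, unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\mathrm{polylog}\,n})$.
\end{theorem}

\subsubsection{Beating the Generic Bound in Terms of $n$}

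In our hard instances $\Delta$ is much smaller than $n$. Some such restriction is necessary. Let $\OPT$ be the optimal norm. For stretch $2k-1$ and $p\ge k/(k-1)$, Theorem~\ref{thm:CDR} gives the ratio $O(n/\OPT)$. We improve this polynomially for all $p>k/(k-1)$.

\begin{theorem}\label{thm:alg}
Fix $t\ge3$, let $k=\lceil t/2\rceil$, and fix $p\in(k/(k-1),\infty]$. Then \textsc{$\ell_p$-Norm $t$-Spanner} has a randomized $\tilde O((n/\OPT)^{\theta})$-approximation, where $\theta=(2-1/k-1/p)^{-1}<1$. For $p=\infty$ the same algorithm has ratio $\tilde O(n^{(t-1)/(2t-1)})$.
\end{theorem}

The last exponent is always below $1/2$. For every $t\ge3$ it is smaller than the exponent $(1-1/t)^2$ which follows from~\cite{CD}, and which tends to $1$.

\subsection{Outline}

Section~\ref{sec:prelim} collects the tools we use. As a warmup we prove Theorem~\ref{thm:delta} in Section~\ref{sec:warmup}. Section~\ref{sec:hard} proves Theorems~\ref{thm:main} and~\ref{thm:growing}, and Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}.

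\section{Definitions and Preliminaries}\label{sec:prelim}

A subgraph \emph{spans} an edge of $G$ if it joins its endpoints by a path of length at most $t$. It is a $t$-spanner exactly when it spans every edge. We identify subgraphs with their edge sets. In a layered graph, a \emph{forward path} moves to the next layer at every step. The notation $\tilde O$ hides powers of $\log n$.

For a matrix $A$, let $\|A\|$ be its spectral norm. On nonnegative matrices this norm is monotone in the entries, and it is at most $\sqrt{rc}$ if all row sums are at most $r$ and all column sums are at most $c$. We use the following known results.

\begin{theorem}[{\cite[Proposition 15]{FHKS}}]\label{thm:col}
For some $\eps_0>0$ it is NP-hard to distinguish $5$-regular graphs which are $3$-colorable from those in which every $3$-coloring leaves at least an $\eps_0$ fraction of the edges monochromatic.
\end{theorem}

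\begin{theorem}[\cite{Raz}]\label{thm:raz}
For every $\delta>0$ there is $\gamma\in(0,1]$ such that if a two-prover one-round game with three possible answers per prover has value at most $1-\delta$, then its $u$-fold parallel repetition has value at most $3^{-\gamma u}$.
\end{theorem}

\begin{theorem}[Matrix Bernstein inequality~\cite{Tropp}]\label{thm:bern}
If $Z_1,\dots,Z_D$ are independent random $r\times r$ matrices with $\E Z_h=0$ and $\|Z_h\|\le2$, then $\Pr[\|\sum_hZ_h\|\ge a]\le 2r\exp\bigl(-\frac{a^2/2}{4D+2a/3}\bigr)$ for all $a\ge0$.
\end{theorem}

\begin{lemma}\label{lem:girth}
For fixed $g$ and any $a,b\ge1$, one can construct in time $\mathrm{poly}(ab)$ a bipartite graph of girth more than $g$ with all left degrees $a$ and all right degrees $b$.
\end{lemma}
\begin{proof}
For every prime $P$ and odd $j\ge3$, Lazebnik and Ustimenko~\cite{LU} construct a $P$-regular bipartite graph with $2P^j$ vertices and girth at least $j+5$. Take $ab\le P\le 2ab$, and remove perfect matchings until the degree is $ab$. Split each left vertex into $b$ vertices of degree $a$, and each right vertex into $a$ vertices of degree $b$. Splitting does not decrease the girth.
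\end{proof}

\section{Warmup: The Upper Bound in Terms of $\Delta$}\label{sec:warmup}

We use the flow relaxation of~\cite{DK,CD}. It has a capacity $x_e\ge0$ for each edge. For each edge of $G$ separately, the capacities must support a unit flow between its endpoints along paths of length at most $t$. The objective is the $\ell_p$-norm of $(\sum_{e\ni v}x_e)_{v\in V}$. This is a convex program of polynomial size, so we can find a solution of value at most $2\,\OPT$.

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Let $\kappa=c\log\Delta$ for a large constant $c=c(t)$, and let $\alpha=(\kappa/\Delta)^{1/(t+1)}$. If $\alpha\ge1$, return $G$. Otherwise call an edge \emph{small} if $x_e<1/(t\alpha\Delta)$. Take all edges which are not small; they form a subgraph of norm $O(\alpha\Delta)\OPT$. Then sample every small edge independently with probability $\alpha$.

Consider an edge which is not spanned before the sampling. Among the paths of length at most $t$ between its endpoints, choose a maximal family whose sets of small edges are disjoint. The small edges of this family meet all such paths, so their total capacity is at least $1$. Hence the family has at least $\alpha\Delta$ paths, and the edge stays unspanned with probability at most $(1-\alpha^t)^{\alpha\Delta}\le e^{-\kappa}$. Also, a given vertex gets more than $2\alpha\Delta$ sampled edges with probability at most $e^{-\alpha\Delta/3}\le e^{-\kappa/3}$.

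Each of these bad events shares variables with $\Delta^{O(t)}$ others, so the algorithmic local lemma~\cite{MT} finds a sample which avoids all of them. A vertex which is not isolated in $G$ has degree at least $1$ in every spanner. So the sample has norm at most $2\alpha\Delta\cdot\OPT$, and the ratio is $O(\alpha\Delta)$.
\end{proof}

This proof indicates what a hard instance must look like. If the flow paths had only $j$ small edges, the ratio would be about $\Delta^{1-1/(j+1)}$. So the spanner must face a difficult choice at $\Omega(t)$ steps of a typical path.

\section{Hardness of Approximation}\label{sec:hard}

Let $\Phi$ be an instance of Theorem~\ref{thm:col}, and call it \emph{far} if it is of the second kind. Let $\gamma$ be given by Theorem~\ref{thm:raz} for $\delta=\eps_0/6$. The construction has two parameters: an integer $q\ge48/\gamma$, and a power of three $\beta$ which is sufficiently large in terms of $q$. Set
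\[
u=q\log_3\beta,\qquad \sigma=3^u=\beta^q,\qquad m=\lfloor\sigma^{\gamma/4}\rfloor,\qquad \eta=\beta^{-3},\qquad D=\beta^7,\qquad W=\beta Dm .
\]
Eventually $q$ will be $\Theta(t)$ and the maximum degree will be about $W$. Spanners will have degree about $D$ in the \textsc{Yes} case and about $m$ in the \textsc{No} case. In this section $o(1)$ refers to $\beta\to\infty$ with $q$ fixed.

Let $X=V(\Phi)^u$ and $S=\Z_3^u$. We call the elements of $S$ \emph{labels}. Write $x\sim x'$ if $x_j$ and $x'_j$ are equal or adjacent for every $j$. For $x\sim x'$, the pairs $(x,b),(x',b')\in X\times S$ are \emph{consistent} if for every $j$ we have $b_j=b'_j$ exactly when $x_j=x'_j$. A proper coloring $\chi$, applied coordinatewise, makes $(x,\chi(x))$ and $(x',\chi(x'))$ consistent whenever $x\sim x'$. Adding the same element of $S$ to both labels preserves consistency. (The symmetry of colorings under parallel repetition was also exploited in~\cite{CKN}.)

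\begin{lemma}\label{lem:lists}
Suppose $\Phi$ is far, and let $L(x),L'(x)\subseteq S$ be lists of size at most $\lambda$ for $x\in X$. Then at most a $\lambda^2\sigma^{-\gamma}$ fraction of the pairs $x\sim x'$ have consistent labels $b\in L(x)$ and $b'\in L'(x')$.
\end{lemma}
\begin{proof}
Consider the game which sends a uniform pair $x\sim x'$ to two provers and asks for consistent labels. It is the $u$-fold repetition of the same game on one coordinate. In that game, if the provers' colorings differ on a $\mu$ fraction of the vertices, they lose with probability at least $\frac16\mu+\frac56\max\{0,\eps_0-\mu\}\ge\eps_0/6$. So the repeated game has value at most $\sigma^{-\gamma}$. Now let each prover answer with a random element of its list.
\end{proof}

\subsection{The Filter}

Let $Y=\Z_D\times\Z_m$. The filter is built from functions $\rho:\Z_D\to S$ and $f:S\times\Z_D\to\Z_m$. For each $h\in\Z_D$ they define a permutation of $S\times Y$,
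\[
(s,w)\mapsto\bigl(s+\rho(h),\ w+(h,f(s,h))\bigr).
\]
Let $\Pi_h$ be its matrix, let $A=\frac1D\sum_h\Pi_h$, and let $J$ be the matrix of the same size with all entries $1/(\sigma|Y|)$. Say that a set $T\subseteq Y$ \emph{favors} $s\in S$ if $(h,f(s,h))\in T$ for more than $2\eta D$ values of $h$. We need $f$ to be a good sampler in the sense of~\cite{Zuc}, and $A$ to be an expander.

\begin{lemma}\label{lem:seeds}
With probability $1-o(1)$, uniformly random $\rho$ and $f$ satisfy:
\begin{enumerate}
\item[(a)] every $T\subseteq Y$ with $|T|\le\eta|Y|$ favors at most $R:=\beta^6m$ elements of $S$;
\item[(b)] $\|A-J\|\le\sqrt\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $T$ as in (a). By Hoeffding's inequality it favors a given $s$ with probability at most $e^{-2\eta^2D}=e^{-2\beta}$, independently for different $s$. So it favors at least $R$ elements with probability at most $\sigma^Re^{-2\beta R}\le e^{-\beta R}=e^{-Dm}$. There are at most $2^{Dm}$ sets $T$, which proves (a).

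For (b), note that for fixed $(s,w)$ and uniform $h$, $\rho$ and $f$, the image of $(s,w)$ is uniform. Thus $\E A=J$. The matrices $\Pi_h-\E\Pi_h$ are independent, so Theorem~\ref{thm:bern} with $a=\sqrt\eta D$ bounds the failure probability by $2\sigma Dm\,e^{-\eta D/10}=o(1)$.
\end{proof}

From now on fix $\rho$ and $f$ satisfying (a) and (b). These two properties are needed only when $\Phi$ is far. For $w\in Y$, let $we_i\in Y^q$ be the vector with $w$ in coordinate $i$ and zeros elsewhere.

\begin{definition}
The \emph{filter} has layers $0,\dots,q$, each a copy of $S\times Y^q$. For every $(h,a)\in Y$, the vertex $(z,y)$ of layer $i-1$ has an edge of \emph{type} $(h,a)$ to the vertex $(z+\rho(h),\,y+(h,a)e_i)$ of layer $i$.

A \emph{trace} $\tau$ consists of a start $(s_0,y_0)\in S\times Y^q$ and values $h_1,\dots,h_q\in\Z_D$. It determines the sequence
\[
s_i=s_{i-1}+\rho(h_i),\qquad y_i=y_{i-1}+(h_i,f(s_{i-1},h_i))e_i\qquad(1\le i\le q).
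\]
For a label $b\in S$, let $P_b(\tau)$ be the forward path with vertices $(s_i+b,y_i)$, $0\le i\le q$.
\end{definition}

We record three immediate facts.
\begin{enumerate}
\item[(F1)] If $\tau$ is uniform, then each $(s_i,y_i)$ is uniform, because each step applies a permutation.
\item[(F2)] Every forward path which starts in $S\times\{y_0\}$ and ends in $S\times\{y_q\}$ is $P_b(\tau)$ for some $b$. Indeed, coordinate $i$ of $y_q-y_0$ determines the type of its $i$th edge.
\item[(F3)] For fixed $b$, the union $F_b=\bigcup_\tau P_b(\tau)$ consists of $D$ perfect matchings between any two consecutive layers, one for each $h$.
\end{enumerate}

For a subgraph $H$ of the filter, let $L_H(\tau)=\{b\in S:P_b(\tau)\subseteq H\}$. The following lemma is the main step of the proof. It says that this list is usually short, even if $H$ contains a $\beta^{-O(1)}$ fraction of all edges.

\begin{lemma}\label{lem:filter}
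Let $\lambda=100(qR+1)$. For every subgraph $H$ of the filter and a uniform trace $\tau$,
\[
\Pr\bigl[|L_H(\tau)|>\lambda\bigr]\le\frac{|H|}{\eta^2\sigma|Y|^{q+1}}+\frac1{100}.
\]
\end{lemma}
\begin{proof}
For a vertex $v$ in a layer $i<q$, let $T_v\subseteq Y$ be the set of types of its edges in $H$ to the next layer. Call $v$ \emph{heavy} if $|T_v|>\eta|Y|$, and \emph{light} otherwise. Call $(i,y)$ \emph{crowded} if layer $i$ has more than $\eta\sigma$ heavy vertices of the form $(z,y)$. There are at most $|H|/(\eta^2\sigma|Y|)$ crowded pairs. Call $\tau$ \emph{good} if no $(i,y_i)$ is crowded. By (F1), the first term of the claimed bound is at least the probability that $\tau$ is not good. By Markov's inequality it now suffices to prove
\begin{equation}\label{eq:list}
\E\bigl[|L_H(\tau)|\cdot\mathbf 1[\tau\text{ is good}]\bigr]\le qR+1 .
\end{equation}

Call $b$ \emph{special} for $\tau$ if for some $i<q$ the vertex $v=(s_i+b,y_i)$ of layer $i$ is light and $T_v$ favors $s_i$. Fix $i$ and $y$. By Lemma~\ref{lem:seeds}(a), there are at most $\sigma R$ pairs $(z,s)$ such that $v=(z,y)$ is light and $T_v$ favors $s$. Given $y_i$, the value $s_i$ is uniform among $\sigma$ possibilities. So each layer contributes at most $R$ special labels in expectation, for a total of at most $qR$.

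Now fix $b$, and let $\mathcal E_b$ be the event that $\tau$ is good, $b$ is not special, and $P_b(\tau)\subseteq H$. We will show that $\Pr[\mathcal E_b]\le1/\sigma$, which gives~\eqref{eq:list}.

The sequence $(s_i,y_i)$ is a Markov chain on $S\times Y^q$. Its $i$th transition matrix $A_i$ is block diagonal, with a block equal to $A$ for each setting of the coordinates of $y$ other than the $i$th. Let $J_i$ have the same blocks, each equal to $J$. Obtain $B_i$ from $A_i$ by keeping the entry for a transition $(s,y)\to(s',y')$ only if the following hold, where $v=(s+b,y)$ is in layer $i-1$:
\begin{itemize}
\item $(i-1,y)$ is not crowded;
\item $v$ is heavy, or $T_v$ does not favor $s$;
\item the edge from $v$ to $(s'+b,y')$ is in $H$.
\end{itemize}
Since the chain starts from the uniform distribution,
\[
\Pr[\mathcal E_b]=\frac{\mathbf 1^{T}B_1\cdots B_q\mathbf 1}{\sigma|Y|^q}\le\prod_{i=1}^q\|B_i\| .
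\]

Split the rows of $B_i$ according to whether $v$ is light or heavy. The light part has row sums at most $2\eta$ and column sums at most $1$, so its norm is at most $\sqrt{2\eta}$. The heavy part is entrywise at most $UA_i$, where $U$ is the diagonal $0/1$ matrix which selects the heavy rows that are not crowded. For every $y$ it selects at most an $\eta$ fraction of the values $s$. Thus it selects at most an $\eta$ fraction of each block, and $\|UJ_i\|\le\sqrt\eta$. By Lemma~\ref{lem:seeds}(b),
\[
\|UA_i\|\le\|UJ_i\|+\|A_i-J_i\|\le2\sqrt\eta .
\]
Hence $\|B_i\|\le4\sqrt\eta\le1/\beta$, and $\Pr[\mathcal E_b]\le\beta^{-q}=1/\sigma$.
\end{proof}

\subsection{The Network}

We next put a consistency test between two filters. Divide the $u$ coordinates of $X$ and of $S$ into $q$ blocks of size $\log_3\beta$.

\begin{definition}
The \emph{network} $\cN$ has $5q+1$ layers. Each is a copy of $X\times S\times Y^q\times Y^q$, and we denote its size by $n_0$ and its vertices by $(x,z,y,y')$. The edges form five phases of $q$ steps each. In step $i$ of a phase the following moves are allowed, and everything not mentioned stays fixed.
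\begin{enumerate}
\item Replace block $i$ of $z$ by any value.
\item Move $(z,y)$ along an edge of step $i$ of the filter.
\item For each coordinate $j$ of block $i$, either keep $(x_j,z_j)$, or replace $x_j$ by a neighbor in $\Phi$ and $z_j$ by a different element of $\Z_3$.
\item Move $(z,y')$ along an edge of step $i$ of the filter.
\item Replace block $i$ of $z$ by any value.
\end{enumerate}
The vertices of the first layer are \emph{sources}, and those of the last layer are \emph{sinks}.
\end{definition}

Each step is a regular bipartite graph. Its degree is $Dm$ in phases 2 and 4, and at most $11^{\log_3\beta}\le D$ in the other phases. Phase 2 consists of one copy of the filter for each $(x,y')$, and phase 4 of one copy for each $(x,y)$.

A \emph{demand} consists of a pair $x\sim x'$ and two traces $\tau,\tau'$ with $s'_0=s_q$, where primes refer to $\tau'$. Its source is $(x,s_0,y_0,y'_0)$ and its sink is $(x',s'_q,y_q,y'_q)$. A subgraph \emph{connects} the demand if it contains a forward path between them. Every source belongs to exactly $K^*:=6^uD^{2q}$ demands. So does every sink, since the steps of a trace are permutations. Note that $D\le W\le K^*\le D^{3q}$.

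\begin{lemma}\label{lem:yes}
If $\Phi$ is $3$-colorable, then $\cN$ has a subgraph of maximum degree at most $2D$ which contains phases 1, 3 and 5 and connects every demand.
\end{lemma}
\begin{proof}
Let $\chi$ be a proper coloring. Take phases 1, 3 and 5, and take $F_{\chi(x)}$ in each copy of the filter with first coordinate $x$. The degree bound follows from (F3). To connect a demand, move $z$ from $s_0$ to $s_0+\chi(x)$ and follow $P_{\chi(x)}(\tau)$. Then move from $(x,s_q+\chi(x))$ to $(x',s_q+\chi(x'))$, follow $P_{\chi(x')}(\tau')$, and move $z$ to $s'_q$.
\end{proof}

Call a subgraph of $\cN$ \emph{sparse} if it has at most $n_0m$ edges.

\begin{lemma}\label{lem:no}
If $\Phi$ is far, then every sparse subgraph $H$ connects at most $1/10$ of the demands.
\end{lemma}
\begin{proof}
Choose a uniform demand. Let $H_2$ be the part of $H$ in the phase 2 filter indexed by $(x,y'_0)$, and let $H_4$ be its part in the phase 4 filter indexed by $(x',y_q)$. Put $L=L_{H_2}(\tau)$ and $L'=L_{H_4}(\tau')$.

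The components $y$, $x$ and $y'$ change only in phases 2, 3 and 4, respectively. So by (F2), a forward path in $H$ which connects the demand uses $P_b(\tau)$ for some $b\in L$, and $P_{b'}(\tau')$ for some $b'\in L'$. In phase 3 it goes from $(x,s_q+b)$ to $(x',s_q+b')$. Hence $(x,b)$ and $(x',b')$ are consistent.

The triple $(x,y'_0,\tau)$ is uniform. By (F1), so is $(x',y_q,\tau')$. Averaging Lemma~\ref{lem:filter} over the $|X||Y|^q$ filters of each phase, the probability that $|L|>\lambda$ or $|L'|>\lambda$ is at most
\[
\frac{|H|}{\eta^2n_0|Y|}+\frac2{100}\le\frac1\beta+\frac2{100}.
\]
Now condition on $(\tau,\tau')$. The pair $x\sim x'$ is still uniform, $L$ depends only on $x$, and $L'$ depends only on $x'$. Apply Lemma~\ref{lem:lists}, replacing lists longer than $\lambda$ by empty ones. The probability that both lists have size at most $\lambda$ and the demand is connected is at most
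\[
\lambda^2\sigma^{-\gamma}=O\bigl(q^2\beta^{12-\gamma q/2}\bigr)=o(1).\qedhere
\]
\end{proof}

For $K\in\{W,K^*\}$, a \emph{$K$-system} is a multiset of demands in which every source and every sink occurs at most $K$ times. It is \emph{hard} if every sparse subgraph leaves at least $n_0K/200$ of its demands unconnected. By Lemma~\ref{lem:no}, the set of all demands is a hard $K^*$-system when $\Phi$ is far. This will suffice for the maximum degree. For the average degree we need fewer demands, so we subsample, as is done for Label Cover in~\cite{DKR,Man}.

\begin{lemma}\label{lem:sample}
In time polynomial in the size of $\cN$ one can sample a $W$-system which, if $\Phi$ is far, is hard with probability at least $4/5$.
\end{lemma}
\begin{proof}
Each source draws $K_0=\lfloor W/100\rfloor$ of its demands independently and uniformly. Then discard all demands at sinks which received more than $W$ of them. Given one draw, the expected number of other draws with the same sink is at most $K_0$. So each draw is discarded with probability at most $1/100$, and with probability at least $9/10$ at most a tenth of the draws are discarded.

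By Lemma~\ref{lem:no} and Hoeffding's inequality, a fixed sparse subgraph connects more than a fifth of the draws with probability at most $e^{-n_0K_0/50}$. There are at most $2^{5qn_0Dm}$ subgraphs, and $K_0\ge\beta Dm/200$. So with probability $1-o(1)$ no sparse subgraph does so. If both events hold, every sparse subgraph leaves at least $0.7n_0K_0\ge n_0W/200$ of the remaining demands unconnected.
\end{proof}

\subsection{The Spanner Instance}

Suppose that $t\ge30q$ and $t\equiv q\pmod 2$, and fix a $K$-system. We build a graph $G$ from the following parts. Padding by long paths follows~\cite{EP,DKR}.

\paragraph{Guards.}
These will span the filter edges which Lemma~\ref{lem:yes} does not use. Step $i$ of a copy of the filter splits into \emph{cells}, one for each setting of the coordinates of $Y^q$ other than the $i$th. A cell has $2\sigma|Y|\le D^q$ vertices, and each edge of the step lies in a cell. The \emph{guard} of a cell is a new tree of depth $q$, with at most $D$ children per node and one leaf for each vertex of the cell, together with a new path of length $6q$ from each leaf to its vertex. Thus the path through a guard between two vertices of its cell has length between $12q$ and $14q$. Each vertex of $\cN$ is in at most two cells, so all guards together have $O(q^2n_0)$ vertices.

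\paragraph{Hubs.}
A \emph{hub} is a de Bruijn network with layers $0,\dots,3q$, each a copy of $\Z_K$. The vertex $v$ is adjacent to $Dv,Dv+1,\dots,Dv+D-1$ in the next layer. Each step is $D$-regular. Since $K\le D^{3q}$, there is a forward path from every vertex of the first layer to every vertex of the last. We designate $W$ vertices of the last layer as \emph{ports}. To each vertex of the first layer we attach a \emph{tail}, which is a new path of length $(t-11q)/2$. The far end of a tail is a \emph{terminal} of the hub.

\paragraph{Gluing.}
By Lemma~\ref{lem:girth}, construct a bipartite graph $\Gamma$ with left degrees $2n_0$, right degrees $W$, and girth more than $4(t+1)$. Take a copy of $\cN$, with its guards, for each left vertex, and a hub, with its tails, for each right vertex. For each edge of $\Gamma$, identify a source or sink of the network with a port of the hub, using every source, sink and port once. If there are $M$ networks, then there are $2n_0M/W$ hubs.

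\paragraph{Demand edges.}
Each copy of $\cN$ carries a copy of the $K$-system. At each port, assign the at most $K$ demands which start or end there to distinct terminals of its hub. Every demand is now assigned to two terminals, and we join them by a \emph{demand edge}. The demand edges at one terminal use different ports, so there are at most $W$ of them and they belong to different copies of $\cN$.

\medskip
Finally, if the graph is disconnected, choose a vertex in each component and join the chosen vertices by a path. This creates no cycle. The resulting graph $G$ has maximum degree at most $2W$. The next lemma shows that it has no shortcuts (and no parallel demand edges).

\begin{lemma}\label{lem:cycle}
Every cycle of length at most $t+1$ through a demand edge $e$ contains a forward path which connects the demand of $e$ in its own copy of $\cN$.
\end{lemma}
\begin{proof}
A demand edge corresponds to a walk of length two in $\Gamma$, from a hub through a network to a hub. Consecutive demand edges belong to different networks. So a run of $j\le t+1$ consecutive demand edges gives a non-backtracking walk of length $2j$ in $\Gamma$, which is a path because of the girth. In particular, the cycle does not consist of demand edges alone.

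Every maximal run of demand edges on the cycle has a whole tail at each end. Four tails have total length $2(t-11q)>t+1$, so there is only one run. Let it have $j$ edges, and let $\pi$ be its path in $\Gamma$. Removing the run and its two tails leaves a path $Q$ of length at most $11q+1-j\le 11q$. It joins the first layers of the two hubs at the ends of $\pi$. It contains no tail, and it is too short to pass through a guard. So each of its edges lies in a hub or a network.

The path $Q$ moves between hubs and networks only at ports, and each port corresponds to one edge of $\Gamma$. Thus $Q$ gives a trail in $\Gamma$, of length at most $t$, with the same ends as $\pi$. The trail and $\pi$ together have too few edges to contain a cycle, so they are equal. It follows that $Q$ crosses two hubs from the first layer to the last, and crosses $j$ networks between the source and sink of the corresponding demands. Therefore
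\[
6q+5qj\le|Q|\le11q+1-j .
\]
This forces $j=1$, and forces the part of $Q$ in the network to have length exactly $5q$. That part is the required forward path.
\end{proof}

\subsection{Proving Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:complete}
If $\Phi$ is $3$-colorable, then $G$ has a $t$-spanner of maximum degree at most $\beta^8$.
\end{lemma}
\begin{proof}
Delete all demand edges, and in every network keep only the subgraph of Lemma~\ref{lem:yes}. The maximum degree is now at most $2D+4\le\beta^8$. A deleted filter edge is spanned by a guard. A demand edge is spanned by two tails, two paths through hubs and a forward path in its network, of total length $(t-11q)+6q+5q=t$.
\end{proof}

\begin{lemma}\label{lem:sound}
Suppose that the $K$-system is hard, and let $H$ be a $t$-spanner of $G$. Then $H$ has maximum degree at least $m/\beta$. If $K=W$ and $t\le40q$, then $H$ has average degree at least $m/\beta$.
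\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cycle}, $H$ contains the edge of every demand which it does not connect. So for each copy of $\cN$, it contains either more than $n_0m$ edges of the copy, or at least $n_0K/200\ge n_0m$ of the demand edges of the copy.

If the first case occurs for some copy, then that copy has a vertex of degree at least $m/(5q+1)$. Otherwise $H$ has at least $Mn_0K/200$ edges on the $2n_0MK/W$ terminals, so some terminal has degree at least $W/200$. Both values are at least $m/\beta$.

In all cases $H$ has at least $Mn_0m$ edges. If $K=W$ and $t\le40q$, then the hubs and tails have $O(qn_0M)$ vertices, and so $G$ has $O(q^2n_0M)$ vertices. The average degree is then $\Omega(m/q^2)\ge m/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C=2000/\gamma$. Given $t\ge C$, choose an integer $q\equiv t\pmod2$ with $t/40\le q\le t/30$. Then $q\ge48/\gamma$. Given a large $\Delta$, let $\beta$ be the largest power of three with $2\beta^{8+\gamma q/4}\le\Delta$. Then
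\[
2W\le\Delta\le\beta^9m\qquad\text{and}\qquad\beta^{10}\le\Delta^{40/(\gamma q)}\le\Delta^{C/t}.
\]
Hence $\beta^8\le\Delta^{C/t}$ and $m/\beta\ge\Delta^{1-C/t}$.

All parameters are constants, so $\rho$ and $f$ can be found by exhaustive search, and $G$ can be built in time polynomial in the size of $\Phi$. With the $W$-system of Lemma~\ref{lem:sample}, Lemmas~\ref{lem:complete} and~\ref{lem:sound} give the randomized reduction. With the $K^*$-system of all demands they give the deterministic one.
\end{proof}

The gap is not limited to constant $\Delta$. For fixed $t$ we may choose $\rho$ and $f$ at random, and the reduction then runs in time $|V(\Phi)|^{O(\log\Delta)}$. Taking $\log\Delta=(\log|V(\Phi)|)^{2/\eps}$ gives the same gap on graphs with $\Delta\ge2^{\log^{1-\eps}n}$, assuming $\mathrm{NP}\not\subseteq\mathrm{BPTIME}(2^{\mathrm{polylog}\,n})$.

\subsection{Growing Stretch}

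The size of $\Gamma$ is exponential in $t$. When $p>1$ we can avoid it by giving each demand a tail of its own.

\begin{proof}[Proof of Theorem~\ref{thm:growing}]
Fix $q$ with $(1-1/p)\gamma q/4\ge19$, and let $t_0=14q$. Take $\log\beta=\Theta((\log|V(\Phi)|)^{1/\eps})$, choose $\rho$ and $f$ at random, and put $n=2\beta n_0W$. Then $\log n=O((\log\beta)^{1+\eps})$, so $t=t(n)\le2^{\log^{1-\eps}n}<\beta$ for large inputs.

Take one copy of $\cN$ with its guards, and the $W$-system of Lemma~\ref{lem:sample}. At each sink with a demand, root a new tree with at most $D$ children per node and one leaf, at depth $q$, for each of its at most $W\le D^q$ demands. Extend each leaf by a tail of length $t-6q$, and join the end of the tail to the source of the demand by a demand edge. This uses at most $n$ vertices. Add isolated vertices to reach exactly $n$.

If $\Phi$ is $3$-colorable, then as in Lemma~\ref{lem:complete} there is a $t$-spanner of maximum degree at most $\beta^8$. Its norm is at most $\beta^8n^{1/p}\le2\beta^{17}(mn_0)^{1/p}$.

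If $\Phi$ is far, then the system is hard with probability at least $2/3$. A cycle of length at most $t+1$ through a demand edge contains its tail and at most $6q$ other edges. These cannot cross a guard or another tail, so they go through the tree to the sink and then along a forward path, in reverse, to the source. As in Lemma~\ref{lem:sound}, every $t$-spanner then has at least $n_0m$ edges incident to the $(5q+1)n_0$ vertices of $\cN$. Its norm is therefore $\Omega(mn_0^{1/p})$. The ratio between the two cases is $\Omega(m^{1-1/p}\beta^{-17})\ge\beta$.
\end{proof}

\section{Upper Bound in Terms of $n$}\label{sec:alg}

We now prove Theorem~\ref{thm:alg}, with $t$ fixed and $\OPT\ge1$. We run the greedy algorithm with a cap on the degrees. Theorem~\ref{thm:CDR} implies that few vertices reach the cap, and we treat each of them separately using the following lemma. Its proof adapts the tree rounding of Garg, Konjevod and Ravi~\cite{GKR} and the exponential moment argument of Guo et al.~\cite{GKLLVX}.

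\begin{lemma}\label{lem:single}
Given a vertex $r$, one can find in polynomial time, with high probability, a subgraph $T_r$ which spans all edges at $r$ and has $\|T_r\|_p=O(\log^3n)\OPT$.
\end{lemma}
\begin{proof}
If $p=\infty$, replace it by $\lceil\log_2n\rceil$; the constants below do not depend on $p$. Form a tree whose nodes are the sequences $P=((v_0,c_0),\dots,(v_j,c_j))$, where $j\le t$, $v_0\cdots v_j$ is a path from $r$ in $G$, and $c_i\in\{1,\dots,n\}$. The root is the empty sequence, and $Q\succeq P$ means that $Q$ equals or extends $P$. Let $(v(P),c(P))$ be the last pair of $P$. We minimize $\sum_{P\ne\emptyset}c(P)^px_P$ over $x\ge0$ with $x_\emptyset=1$ and
\begin{align*}
\textstyle\sum_{Q\succeq P:\,v(Q)=v}x_Q&\le x_P&&\text{for all $P$ and all }v\in V,\\
\textstyle\sum_{Q:\,v(Q)=v}x_Q&=1&&\text{for all neighbors $v$ of $r$},\\
\textstyle\sum_{Q\text{ a child of }P}x_Q&\le c(P)x_P&&\text{for all }P\ne\emptyset.
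\end{align*}
The first $t$ levels of a breadth-first tree of an optimal spanner, with each vertex marked by its degree in that spanner, give a solution of value at most $\OPT^p$.

To round, keep the root, and keep each child $Q$ of a kept node $P$ independently with probability $x_Q/x_P$. Fix $v\in V$. Let $N_P$ count the kept nodes $Q\succeq P$ with $v(Q)=v$, conditioned on $P$ being kept. Then $\mu_P:=\E N_P\le1$. Let $a=2^{-t-2}$. If $P$ has height $j\le t+1$, then
\[
\E e^{aN_P}\le\exp(2^ja\mu_P)\le1+2^{j+1}a\mu_P .
\]
This follows by induction: a child $Q$ contributes a factor of at most $1+(x_Q/x_P)2^ja\mu_Q$, and $P$ itself contributes $e^a$ if $v(P)=v$. In particular $\E e^{aN_\emptyset}\le2$. If $v$ is a neighbor of $r$, then $\E N_\emptyset=1$, and so $\Pr[N_\emptyset\ge1]\ge1/\E N_\emptyset^2=\Omega(1)$.

Round $O(\log n)$ times independently, and let $T_r$ be the union of the paths of all kept nodes. With high probability all neighbors of $r$ are reached, and every vertex is $v(P)$ for $O(\log n)$ kept nodes $P$ over all rounds. By Chernoff's bound, with high probability every kept $P\ne\emptyset$ also has $O(c(P)\log n)$ kept children. The degree of $v$ in $T_r$ is then $O(\log^2n)$ times the largest $c(P)$ over kept nodes with $v(P)=v$. Hence $\|T_r\|_p\le O(\log^2n)(\sum_{P\text{ kept}}c(P)^p)^{1/p}$. The sum has expectation $O(\log n)\OPT^p$, so we succeed with constant probability. Repeat, and return the best feasible result.
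\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For an integer $L$, scan the edges of $G$, and add an edge to $H_0$ if it is not yet spanned and both endpoints have degree less than $L$ in $H_0$. Let $V_L$ be the set of vertices whose final degree is $L$. Every edge not spanned by $H_0$ meets $V_L$. So $H=H_0\cup\bigcup_{r\in V_L}T_r$ is a $t$-spanner, and
\[
\|H\|_p\le\|H_0\|_p+\tilde O(|V_L|)\OPT .
\]
The algorithm tries every $L\le2n$ and returns the best result.

The graph $H_0$ has girth at least $t+2\ge2k+1$, so it is its own greedy $(2k-1)$-spanner. Let $p_0=k/(k-1)$. Theorem~\ref{thm:CDR} gives $\|H_0\|_{p_0}=O(n)$, and therefore
\[
|V_L|=O\bigl((n/L)^{p_0}\bigr),\qquad\|H_0\|_p=O\bigl(n(L/n)^{1-p_0/p}\bigr).
\]
Let $g=n/\OPT$. Theorem~\ref{thm:CDR} shows that $g=\Omega(1)$, and if $g\le1$ then $L=n$ gives a constant ratio. Otherwise take $L=\lceil ng^{-\theta/p_0}\rceil$. Then $|V_L|=O(g^\theta)$ and $\|H_0\|_p/\OPT=O(g^{1-\theta(1/p_0-1/p)})=O(g^\theta)$, as required.

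For $p=\infty$, take $L=\lceil2\sqrt{n\cdot\OPT}\rceil$. In a graph of girth at least $5$, the vertices of degree at least $2\sqrt n$ have total degree at most $2n$~\cite[Lemma 3.2]{CDR}. So $|V_L|\le2n/L$, and the ratio is $\tilde O(\sqrt{n/\OPT})$. The ratio is also $O(\OPT^{t-1})$, because $G$ has maximum degree $O(\OPT^t)$. The smaller of the two bounds is $\tilde O(n^{(t-1)/(2t-1)})$.
\end{proof}

\section{Future Work}

We have shown that the threshold in terms of $\Delta$ is $\Delta^{1-\Theta(1/t)}$ for every $\ell_p$-norm. Our constant $C$ comes from parallel repetition and is large, so Theorem~\ref{thm:main} says nothing about small stretch. It would be interesting to find the right constant, and in particular to know whether the exponent $1-(2+o(1))/t$ of~\cite{CD} is optimal for $p=\infty$. The randomness in Lemma~\ref{lem:sample} is the only obstacle to proving Corollary~\ref{cor:main} for all $p$ under $\mathrm P\ne\mathrm{NP}$.

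In terms of $n$ the picture is less complete. We do not know whether the exponent $1/2$ for \textsc{Lowest-Degree $t$-Spanner} can be lowered by a constant independent of $t$. Our results also leave open whether the ratio $O(n^{1/k})$ for $p=1$ can be improved when the stretch is at least $5$.

\end{document}
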